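# Grushko decompositions of cube complexes in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute, in polynomial time, the Grushko decomposition of the fundamental group of any finite nonpositively curved square complex. In each fixed dimension we do the same for nonpositively curved cube complexes with embedded hyperplanes, and in particular for special cube complexes. Each one-ended factor is returned as a cube complex of polynomial size all of whose halfspaces are one-ended.

## 1. Introduction

A *complex* is a finite nonpositively curved cube complex, and $|X|$ is its number of cubes. A map is *cubical* if it takes each cube isomorphically to a cube.

### Previous results

Krishna [K] gave a polynomial-time algorithm for *tubular graphs of graphs*, which are VH square complexes whose vertical hyperplanes are circles. It either exhibits a free splitting or returns a homotopy equivalent complex whose links satisfy the Brady–Meier criterion for one-endedness. He deduced a polynomial-time algorithm for the Grushko decomposition of graphs of free groups with cyclic edge groups.

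Wilton [W, Theorem E and Proposition 2.31] proved a Whitehead lemma for cube complexes. For square complexes he described an effective method based on unfolding at cut vertices of links. Shepherd [Sh] proved that every one-ended cubulated group has a cubulation with one-ended halfspaces; his theorem does not bound its size.

Grushko decompositions are also computable for graphs of free groups [DF], for toral relatively hyperbolic groups [DG], and for finitely presented groups with solvable word problem and no 2-torsion [T]. The last result covers all the groups considered here, but gives no complexity bound. To my knowledge, no polynomial bound was known for special cube complexes of dimension three.

### New results

Consider the condition

> **(E)** No hyperplane crosses itself inside a 3-cube.

It holds for every square complex and for every complex with embedded hyperplanes.

**Theorem 1.** *Fix $d\ge2$. There is a polynomial-time algorithm whose input is a connected complex $X$ of dimension at most $d$ satisfying (E), and whose output consists of:*

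- *connected complexes $X_1,\dots,X_k$;*
- *a space $W$ obtained by attaching a finite graph to vertices of $\bigsqcup X_i$;*
- *a cellular homotopy equivalence from $W$ to the cubical subdivision of $X$, cubical on each $X_i$.*

*The output has the following properties.*

1. *Each $X_i$ has dimension at most $d$ and $O_d(|X|^{d+1})$ cubes.*
2. *Each $\widetilde X_i$ is infinite, and no finite convex subcomplex separates $\widetilde X_i$ or any of its halfspaces.*

*In particular each $\pi_1X_i$ is one-ended, and $\pi_1X\cong\pi_1X_1*\dots*\pi_1X_k*\mathbb F_r$ is the Grushko decomposition.*

By (2), the links of $X_i$ are connected and have no cut vertices. So Theorem 1 extends the main theorem of [K] to all square complexes, and to complexes of any fixed dimension satisfying (E). For these complexes it also makes Shepherd's theorem effective, with polynomial size and no increase in dimension.

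**Corollary 2.** *For $X$ as above and finitely many subgroups given by generating loops, one can compute in polynomial time the factors and the free rank of the relative Grushko decomposition. Each factor is returned as a local isometry from a complex to the subdivision of $X$.*

The exponent of the running time depends on $d$. I do not settle the case where (E) fails.

### Method

Unfolding at cut vertices of links is not enough. Two subdivided tori glued along one square have no such cut vertex, yet the group is $\mathbb Z^2*\mathbb Z^2$.

Following the ideas of Diao–Feighn and Shepherd, we unfold whole halfspaces along free splittings of their stabilisers. We find these splittings by induction on dimension. There may be linearly many unfoldings, so a polynomial bound on the growth at each step would not suffice. The main estimate, Proposition 8, bounds the growth *additively*, in terms of an invariant that never increases.

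## 2. Preliminaries

### Cube complexes

We use the standard properties of CAT(0) cube complexes [Sa, C]. Halfspaces and convex subcomplexes are regarded as sets of vertices, and connectedness refers to the induced graph. The complement of a halfspace $\mathfrak h$ is $\mathfrak h^*$. Recall that a connected subgraph is convex if it contains every square of which it contains two consecutive sides.

The word problem is solvable in polynomial time, uniformly in the complex. Indeed, a non-geodesic path contains two edges dual to one hyperplane and joined by a subpath in its carrier. Such a pair can be found by sliding an edge across squares, and then cancelled.

Call a complex *admissible* if it satisfies (E) and its hyperplanes are two-sided. One subdivision makes the input admissible. Admissibility passes to hyperplanes, and to any complex that maps cubically to an admissible one.

From now on $X$ is connected and admissible, $\dim X\le d$, and $G=\pi_1X$. Condition (E) says that **if two hyperplanes of $\widetilde X$ in the same orbit cross, then no third hyperplane crosses both.** They then meet only in the centre of one square.

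### Faces and lobes

Let $\mathfrak h$ be a halfspace with hyperplane $H$. Its *face* $F$ is the convex set of vertices of $\mathfrak h$ adjacent to $\mathfrak h^*$. For a second halfspace $\mathfrak h'$ we write $H'$ and $F'$.

The set $\mathfrak h\setminus F$ is the union of the halfspaces properly contained in $\mathfrak h$. Its components are the *lobes* of $\mathfrak h$. The *frontier* $\partial U$ of a lobe $U$ is the set of vertices of $F$ adjacent to $U$.

Let $\widetilde N$ be the graph whose vertices are the edges from $F$ to $\mathfrak h\setminus F$, two being adjacent if they are sides of a common square. Its components correspond to the lobes. Indeed, $\mathfrak h\setminus F$ is covered by the halfspaces that these edges enter. If two of these halfspaces intersect, their hyperplanes cross, and by the Helly property they do so in a square meeting $F$.

Thus frontiers are connected, and the stabiliser of a lobe in $G_H$ acts cocompactly on its frontier. The finite graph $N=\widetilde N/G_H$ and its map to $H/G_H$ are computable in polynomial time.

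### Free splittings

A *free splitting* is an action on a tree without inversions and with trivial edge stabilisers. It is *nontrivial* if no vertex is fixed. The group is then the free product of the vertex stabilisers, one from each orbit, and a free group. Ranks add, by Grushko's theorem.

Given a finitely generated group and a family of subgroups, a *relative Grushko tree* is a minimal free splitting in which these subgroups are elliptic, and in which no vertex stabiliser has a nontrivial free splitting relative to the conjugates it contains.

We use Swarup's relative form of Stallings' theorem.

**Theorem S** [Sw]. *Let a torsion-free group $\Gamma$ act freely and cocompactly on a connected graph, and let $\Gamma_1,\dots,\Gamma_p$ be finitely generated subgroups. Let $A$ be an infinite set of vertices with infinite complement and finitely many boundary edges. Suppose each conjugate of each $\Gamma_i$ has an orbit contained, up to a finite set, in $A$ or in its complement. Then $\Gamma$ has a nontrivial free splitting in which every $\Gamma_i$ is elliptic.*

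In Swarup's language, $A$ gives a nonzero class in $H^1(\Gamma;\mathbb Z\Gamma)$ that restricts to zero on each $\Gamma_i$.

### Measuring size

A *clique* is a set $\sigma$ of pairwise crossing hyperplanes of $\widetilde X$, possibly empty. Its *stratum* is the complex $(\bigcap\sigma)/G_\sigma$; the empty clique gives $X$. By admissibility, $G_\sigma$ preserves each member of $\sigma$.

Let $s(X)$ be the number of strata, that is, of orbits of cliques. Summing over strata, put
$$
w(X)=\sum_\sigma\Big(\operatorname{rk}G_\sigma+\sum_{i\ge1}b_i(G_\sigma)\Big),\qquad
c(X)=\sum_\sigma\max(2\operatorname{rk}G_\sigma-1,0).
$$
For disconnected complexes, sum over components.

The strata have at most $2^d|X|$ cells in total, and a maximal cube is determined by its clique. Hence
$$
s(X)\le2^d|X|,\qquad |X|\le3^ds(X),\qquad c(X)\le2w(X)\le2^{d+2}|X|. \tag{1}
$$
A $j$-cube contributes $\sum_i\binom ji(-1)^{j-i}$ to the sum of the Euler characteristics of the strata. That sum is therefore the number of vertices. Since strata are aspherical,
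$$
\big|\,s(X)-|X^{(0)}|\,\big|\le w(X). \tag{2}
$$

Our operations replace $X$ by a possibly disconnected complex mapping cubically to $X$. Call an operation *tame* if, for every stratum $M$ of $X$, the nontrivial groups of the new strata over $M$ are stabilisers of vertices in distinct orbits of a free splitting of $\pi_1M$.

Rank and positive-degree Betti numbers add under free products. So **a tame operation increases neither $w$ nor $c$, and it decreases $c$ if one of these splittings is nontrivial.**

## 3. Cleaning

A *hair* is a pair $(\mathfrak h,K)$ such that the hyperplane $K$ crosses $H$, but only finitely many edges dual to $K$ lie in $\mathfrak h$. Call $X$ *clean* if it has no hairs and every halfspace has a lobe. In a clean complex every halfspace properly contains another, so all halfspaces and lobes are infinite.

The next lemma uses simple cases of the essential core [CS] and of panel collapse [HT].

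**Lemma 3.**

(a) *In polynomial time, tame operations replace $X$ by a clean deformation retract $X'$ with $s(X')\le s(X)+2w(X)$.*

(b) *Let $K$ be a finite hyperplane of $\widetilde X$. Deleting all open cubes crossed by translates of $K$ is tame. Moreover, $X$ deformation retracts to the union of the resulting complex and some edges.*

*Proof.* Suppose $\mathfrak h$ has no lobe. The translates of $\mathfrak h$ containing a given vertex have pairwise crossing hyperplanes, all adjacent to that vertex. Crossing the cube they span leads to a vertex lying in no translate. So $\bigcap_g g\mathfrak h^*$ is nonempty, convex and invariant. We pass to it. Its cliques are old cliques with unchanged stabilisers, so this is tame.

If there is a hair, choose one for which $\mathfrak h\cap K$ is a minimal halfspace of $K$. Then $M=H\cap K$ is finite and contractible. The open cubes whose closures contain an edge of $\mathfrak h$ dual to $K$ form a block
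$$B=M\times(0,1)\times(0,1].$$

The translates of $B$ are disjoint. If $M$ is a point, $B$ is an open square together with a free edge, and this is clear. Otherwise, suppose $B$ and $gB$ share a cube. By (E), $gK=K$ and $gH$ does not cross $H$. If $gH\neq H$, then neither hyperplane crosses the shared cube. So $\mathfrak h\cap K$ and $g\mathfrak h\cap K$ are intersecting minimal halfspaces of $K$ with disjoint hyperplanes, which is impossible. Hence $gM=M$ and $g=1$.

Delete all translates of $B$. This is a deformation retraction. From each link it removes some vertices and edges, together with all simplices containing them, so links stay flag.

A stratum meets a block in a set of the form
$$M'\times(0,1)\times(0,1],\qquad M'\times(0,1],\qquad M'\times(0,1),\qquad\text{or}\qquad M',$$
with $M'$ contractible. Deleting a set of the first two kinds is a homotopy equivalence. The third kind cuts along a contractible hyperplane, and the fourth is a whole contractible stratum. So the operation is tame.

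Both operations reduce $|X|$ and add no vertices. They can be detected using the graphs $N$ of $X$ and of its hyperplanes, together with the word problem. Now (2) gives (a).

For (b), a finite hyperplane that is not a point has a hair, and removing that hair deletes only cubes crossed by translates of the hyperplane. Repeat until what remains of $K$ consists of points. Then delete the dual edges, which lie in no square. ∎

## 4. A counting lemma

**Lemma 4.** *Let $Y$ be a connected admissible complex of dimension at most $d$, and let $T$ be a free splitting of $\Gamma=\pi_1Y$. Suppose we are given an invariant relation "$K$ meets $t$" between hyperplanes of $\widetilde Y$ and vertices of $T$. Suppose the vertices met by $K$ form $a_K<\infty$ orbits under $\Gamma_K$. Summing over orbits of hyperplanes, put*
$$
m=2\sum_K\big(\operatorname{rk}\Gamma_K+\max(a_K-1,0)\big).
$$
*For a nonempty clique $\sigma$, call $(\sigma,t)$ **incident** if every member of $\sigma$ meets $t$. Call it **shared** if, in addition, $(\sigma,t')$ is incident for some $t'\ne t$.*

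*Then there are at most $m^d$ orbits of shared pairs. Hence there are at most $s(Y)-1+m^d$ orbits of incident pairs.*

*Proof.* Suppose $a_K\ge1$. Mark the vertices met by $K$, and let $T_K$ be the subtree they span. The graph $T_K/\Gamma_K$ is finite. Let $b$ be its first Betti number and $u$ its number of unmarked leaves. An unmarked leaf has a nontrivial vertex group, so $b+u\le\operatorname{rk}\Gamma_K$.

Since $\sum(\deg-2)=2b-2$, the degrees of the marked vertices sum to at most
$$2a_K+2b-2+u\le2(a_K-1+\operatorname{rk}\Gamma_K).$$

For a directed edge $\epsilon$ of $T$, let $m_\epsilon$ count the hyperplanes $K$ that meet the initial vertex of $\epsilon$ and satisfy $\epsilon\subset T_K$. Edge stabilisers are trivial, so the bound above gives $\sum m_\epsilon\le m$, summed over orbits of directed edges.

If $(\sigma,t)$ is shared with $t'$, let $\epsilon$ be the first edge from $t$ to $t'$. Every member of $\sigma$ is counted by $m_\epsilon$. So there are at most $\sum m_\epsilon^d\le m^d$ orbits of shared pairs. An unshared incident pair is determined by its clique. ∎

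## 5. Unfolding

Fix an orbit $\mathcal O$ of halfspaces. A halfspace or hyperplane is *ordinary* if neither side of the hyperplane lies in $\mathcal O$.

A *system of pieces* assigns to each $\mathfrak h\in\mathcal O$, equivariantly, a free splitting $T$ of $G_H$, an invariant set $I$ of vertices of $T$, and sets $P_t=F_t\cup U_t$ for $t\in I$. We require that:

- each $U_t$ is a union of lobes, and each lobe lies in exactly one $U_t$;
- $F_t\subset F$ is convex, contains an edge, and contains the frontiers of the lobes in $U_t$;
- the complex $Z=(\bigsqcup F_t)/G_H$ is finite.

Pieces are labelled by $(\mathfrak h,t)$, and pieces with different labels are regarded as different.

Each piece is convex, because a geodesic between two of its points can enter and leave $F$ only in $F_t$. A connected subset of $\mathfrak h\setminus F$ lies in exactly one piece of $\mathfrak h$, and so does a cube of $\mathfrak h$ not contained in $F$.

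If $\mathfrak h'\in\mathcal O$ properly contains one side of a hyperplane $H$, let $\rho(\mathfrak h',H)$ be the piece of $\mathfrak h'$ containing that side. It contains all edges dual to $H$, and no other piece of $\mathfrak h'$ contains any of them.

The system is *coherent* if the following holds whenever a piece $P$ of $\mathfrak h$ is contained in another halfspace $\mathfrak h'\in\mathcal O$:

(i) if $H$ and $H'$ do not cross, then $P\subset\rho(\mathfrak h',H)$;

(ii) if they cross, then $P$ lies in a piece of $\mathfrak h'$.

In (ii) the piece is unique, since $F\cap F'$ is a single vertex by (E). In both cases denote the containing piece by $\ell(P,\mathfrak h')$. For an ordinary halfspace $\mathfrak k\subset\mathfrak h'$, let $\ell(\mathfrak k,\mathfrak h')$ be the piece of $\mathfrak h'$ containing it.

**Proposition 5.** *A coherent system determines a complex $X^+$ and a tame cubical homotopy equivalence $X^+\to X$. The hyperplanes of $\widetilde X^+$ correspond equivariantly to the ordinary hyperplanes and the pieces. Moreover,*
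$$
s(X^+)\le s(X)+|I/G_H|+2m^d, \tag{3}
$$
*where $m$ is the number in Lemma 4 for $H/G_H$, the tree $T$, and the relation "$K$ crosses $F_t$". Given the maps $N\to Z\to H/G_H$, the complex $X^+$ is computable in polynomial time.*

*Proof.* We use Sageev's construction, phrased with Boolean variables. For each ordinary hyperplane, a variable chooses one side. For each piece, a variable says whether it is chosen. An *item* is a piece or an ordinary halfspace. Impose the following constraints, each involving two variables.

(a) Disjoint items are not both chosen, nor are two pieces of the same halfspace.

(b) If an item $P$ is chosen and $\ell(P,\mathfrak h')$ is defined, then $\ell(P,\mathfrak h')$ is chosen.

(c) If $\mathfrak h,\mathfrak h'\in\mathcal O$ have disjoint complements, then $\rho(\mathfrak h,H')$ or $\rho(\mathfrak h',H)$ is chosen.

A *state* over a vertex $v$ chooses the ordinary halfspaces containing $v$ and, for each $\mathfrak h\in\mathcal O$ containing $v$, one piece of $\mathfrak h$ containing $v$. It chooses nothing else, and it must satisfy (b). For ordinary halfspaces, (b) is automatic.

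*Step 1: states are solutions.* Condition (a) is clear. For (c), we may assume $v\in\mathfrak h$. If the chosen piece of $\mathfrak h$ is not $\rho(\mathfrak h,H')$, then it lies in $\mathfrak h'$. So (b) and (i) force $\rho(\mathfrak h',H)$ to be chosen.

Two states differ in finitely many variables, because a path between their vertices is adjacent to only finitely many hyperplanes.

*Step 2: a solution differing from a state in finitely many variables is a state.* For each $\mathfrak h\in\mathcal O$, choose $\mathfrak h$ if one of its pieces is chosen, and choose $\mathfrak h^*$ otherwise. By (a) and (b), every chosen item meets every chosen halfspace.

Together with (c), this shows that the chosen halfspaces pairwise intersect. They are therefore the halfspaces containing some vertex $v$. A chosen piece is convex and meets all of them, so it contains $v$.

*Step 3: for each variable, there are two states differing only in that variable.* Let $Q$ be a cube contained in the face of no member of $\mathcal O$. Let $v\in Q$ lie outside every member of $\mathcal O$ whose hyperplane crosses $Q$. Choosing the pieces that contain $Q$ gives a state $\langle Q,v\rangle$ over $v$. Taking $Q$ maximal proves the claim for ordinary hyperplanes.

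For a piece $P_t$ of $\mathfrak h$, take an edge $f$ of $F_t$, and let $Q$ be the square crossed by $H$ with side $f$. By (E), $Q$ lies in the face of no member of $\mathcal O$. Add $P_t$ to $\langle Q,v\rangle$. We claim that this gives a state over the neighbour of $v$ across $H$.

The other chosen pieces contain $Q$, so none lies in $\mathfrak h$. If $P_t\subset\mathfrak h'\ne\mathfrak h$, then $Q\subset\mathfrak h'$, and we must check that $\ell(P_t,\mathfrak h')$ is the piece containing $Q$. In case (i) this is immediate. In case (ii) it holds because both pieces contain $f$, and $f\not\subset F'$.

*Step 4: the complex.* Join two states if they differ in one variable. Let $x,y$ be distinct states, differing on the set $\Delta$ of variables. For $i,j\in\Delta$, write $i\to j$ if a constraint forbids the pair of values $(y_i,x_j)$. The variables in a directed cycle could only change together, contrary to Step 3. So some $i\in\Delta$ has no outgoing arrow, and changing $x_i$ gives a state closer to $y$.

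Thus the states form an isometric subgraph of a hypercube. Two-variable constraints are preserved by coordinatewise majority, so this graph is median. It is therefore the 1-skeleton of a CAT(0) cube complex $\widetilde X^+$ [C], whose hyperplanes are the variables.

The projection to $\widetilde X$ is equivariant and finite-to-one. It is cubical because two pieces of one halfspace do not cross. So $G$ acts freely and cocompactly, and $X^+=\widetilde X^+/G\to X$ is a homotopy equivalence.

*Step 5: cliques.* Consider the new cliques over a clique $\sigma$ of $\widetilde X$. If $\sigma$ has only ordinary members, there is at most one, and it has the same stabiliser.

If $\sigma$ has one non-ordinary member $H$, the new cliques are indexed by a $G_\sigma$-invariant set of vertices $t$ of $T$. For each such $t$, all other members of $\sigma$ cross $F_t$. By Lemma 4, this case adds at most $|I/G_H|+m^d$ orbits.

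Otherwise, by (E), $\sigma=\{H,H'\}$ and $G_\sigma=1$. There are at most $aa'$ new cliques over $\sigma$, where $a,a'$ are the numbers $a_K$ for the two orderings of the pair. Since $a\le2(a-1)$ for $a\ge2$, this case adds at most $m^2$ orbits. This proves tameness and (3).

*Step 6: computation.* Over a vertex $v$, a piece of $\mathfrak h$ needs to be specified only if $v\in F$, and it is then specified by a vertex of $Z$.

Condition (b), for a piece $P$ of $\mathfrak h$ and a halfspace $\mathfrak h'$, can fail only if $v\in F\cap F'$. In that case $P\subset\mathfrak h'$ exactly when the neighbour of $v$ across $H'$ is not in $P$. The piece $\ell(P,\mathfrak h')$ is then read from an edge at $v$, as in Step 3.

So the states and cubes adjacent to a given state can be listed from $N\to Z$, and a graph search constructs $X^+$. Its size is polynomial by (1) and (3). ∎

The next lemma will be used to verify (i).

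**Lemma 6.** *If (i) fails, then there are distinct $\mathfrak h,\mathfrak h'\in\mathcal O$, a common lobe $V$ of both, and lobes $V_0$ of $\mathfrak h$ and $V_0'$ of $\mathfrak h'$, such that:*

- *$\partial V\subset\partial V_0\cap\partial V_0'$;*
- *$V$ and $V_0$ lie in different pieces of $\mathfrak h$;*
- *$V$ and $V_0'$ lie in different pieces of $\mathfrak h'$.*

*Proof.* Suppose (i) fails for $P\subset\mathfrak h'$. It would hold if $\mathfrak h\subset\mathfrak h'$, so the complements of $\mathfrak h$ and $\mathfrak h'$ are disjoint. Let $V_0\supset\mathfrak h'^*$ and $V_0'\supset\mathfrak h^*$ be the lobes containing them. Then $V_0\not\subset P$.

The piece $\rho(\mathfrak h',H)$ contains $F\cup V_0'$, so some lobe $V\subset P$ is not contained in it. As $V\ne V_0$, the lobe $V$ neither meets nor is adjacent to $\mathfrak h'^*$. Hence $V\subset\mathfrak h'\setminus F'$.

A vertex of $\partial V\setminus F'$ would be adjacent to both $V$ and $\mathfrak h^*$, forcing $V\subset V_0'$. So $\partial V\subset F\cap F'\subset\partial V_0\cap\partial V_0'$, and $V$ is a lobe of $\mathfrak h'$. ∎

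## 6. Three moves

Let $X$ be clean and not a point, and write $w=w(X)$. We apply the first of the following moves that is available. Each is tame and strictly decreases $c$.

### Move A: some link is disconnected

Replace the vertex by one copy for each component of its link. This gives a free splitting of $G$. It is nontrivial, because every complementary component of a lift of the vertex contains a halfspace, and so is infinite. The other strata are unchanged. Each resulting component $X'$ has $s(X')\le s(X)$.

### Move B: some lobe has finite frontier

Among all halfspaces and lobes, choose $\mathfrak h$ and $U$ with $|\partial U|$ least. Links are connected, so $\partial U$ contains an edge.

The pieces of $\mathfrak h$ are the sets $gU\cup\operatorname{Hull}(g\partial U)$ for $g\in G_H$, and one further piece consisting of $F$ and all remaining lobes. The tree $T$ is a star whose centre is this last piece. Extend the system equivariantly. For $g\in G$, call $gU$ a *selected* lobe of $g\mathfrak h$.

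The system is coherent. Suppose (i) fails, and apply Lemma 6. One of $V,V_0$ is a selected lobe of $\mathfrak h$, and by minimality its frontier equals $\partial V$. Likewise, a selected lobe of $\mathfrak h'$ has frontier $\partial V$. Some element of $G$ therefore takes $\mathfrak h$ to $\mathfrak h'$ and preserves the finite set $\partial V$. This element is trivial, a contradiction.

In (ii), the piece $P$ cannot contain $F$, so it is the hull of one lobe and its frontier. That lobe avoids $F'$, because $P$ contains its neighbours. It therefore lies in one piece of $\mathfrak h'$, which contains its frontier and hence $P$.

Form $X^+$. The hyperplane corresponding to $U$ has trivial stabiliser, so it is finite. Both its sides are infinite, as one sees from the states $\langle Q,v\rangle$ with $Q$ maximal and meeting $U$ or $\mathfrak h^*$.

Delete this hyperplane as in Lemma 3(b). Continue deleting finite hyperplanes of the universal covers of the components until none remain. The components of the resulting preimage in $\widetilde X^+$ are convex, and they are the vertices of a free splitting of $G$. Each lies on one side of the first hyperplane, so none is $G$-invariant. The splitting is therefore nontrivial.

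The hyperplanes of $\widetilde X^+$ that do not come from selected lobes correspond bijectively to the hyperplanes $K$ of $\widetilde X$. Say that $K$ meets a component if the corresponding hyperplane crosses it. Their intersection is then infinite, so it has nontrivial stabiliser. By Grushko's theorem, $a_K\le\operatorname{rk}G_K$. Lemma 4 now gives, for each resulting component $X'$,
$$
s(X')\le s(X)+(4w)^d. \tag{4}
$$

### Move C: a halfspace stabiliser splits relative to its lobes

Now all frontiers are infinite. Given $\mathfrak h$, put $L=G_H$, and let $T$ be a Grushko tree of $L$ relative to the stabilisers of the lobes. Each of these stabilisers is nontrivial, so it fixes exactly one vertex.

Let $I$ be the set of vertices obtained in this way. Let $U_t$ be the union of the lobes belonging to $t$, and let $F_t$ be the convex hull of their frontiers. Proposition 12 will show that $Z$ is finite and computable. Move C is available if $T$ is nontrivial for some $\mathfrak h$, and it replaces $X$ by $X^+$.

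**Lemma 7.** *Let $C$ be a convex set with $F_t\subset C\subset F$ on which $L_t$ acts cocompactly. Suppose $A\subset C\cup U_t$ has finitely many boundary edges in $C\cup U_t$, and each lobe is contained in $A$ or disjoint from $A$. Then $A$ contains all the lobes of $U_t$ or none of them.*

*Proof.* Each frontier is infinite and lies, up to a finite set, on the same side as its lobe. If there were lobes on both sides, Theorem S applied to $A\cap C$ would split $L_t$ relative to the lobe stabilisers. This contradicts the choice of $T$. ∎

We check coherence. If two frontiers have infinite intersection, then two of their common vertices lie in the same orbit under both lobe stabilisers. The action is free, so the stabilisers share a nontrivial element, and the lobes lie in the same piece. Lemma 6 now gives (i).

In (ii), write $F\cap F'=\{z\}$. The lobes in $P_t$ avoid $F'$, so $P_t\setminus\{z\}\subset\mathfrak h'\setminus F'$. By Lemma 7, these lobes lie in one component of $P_t\setminus\{z\}$, and hence in one lobe of $\mathfrak h'$. The corresponding piece of $\mathfrak h'$ contains their frontiers, and by convexity it contains $P_t$.

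**Proposition 8.** *For Move C we have $m\le14w$. Consequently*
$$
s(X^+)\le s(X)+w+2(14w)^d. \tag{5}
$$

*Proof.* Fix a hyperplane $K$ of $\widetilde X$ and put $\Gamma=G_K$. Let $\mathcal T$ be the set of pieces $P_t$, of all members of $\mathcal O$, such that $K$ crosses $F_t$. We may assume $\mathcal T$ is nonempty.

By (E), these pieces are pairwise disjoint as hyperplanes of $\widetilde X^+$. Let $S$ be their dual tree. The graph $S/\Gamma$ is finite.

Let $\Omega$ be the set of states $\langle Q,v\rangle$ with $Q$ a maximal cube crossed by $K$. It has finitely many $\Gamma$-orbits. So only finitely many elements of $\Omega$ lie over any vertex of $S$ with trivial stabiliser. We need three facts.

(α) *The members of $\mathcal T$ that are pieces of a fixed $\mathfrak h$ have a common endpoint $o(\mathfrak h)$ in $S$, on their unchosen sides.*

Each lies on the unchosen side of the others. If $\mathfrak h'\ne\mathfrak h$ has a piece in $\mathcal T$, then $H'$ does not cross $H$, by (E). The variables of $\mathfrak h'$ therefore have the same values on all edges lying over edges dual to $H$. So no piece of $\mathfrak h'$ separates two pieces of $\mathfrak h$.

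(β) *If $H$ crosses $K$, then infinitely many elements of $\Omega$ choose no piece of $\mathfrak h$.*

This holds because $(\mathfrak h^*,K)$ is not a hair.

(γ) *If $P_t\in\mathcal T$ has trivial stabiliser in $\Gamma$, then infinitely many elements of $\Omega$ choose $P_t$.*

By cocompactness, $K$ is dual to finitely many edges of $F_t$. It is dual to no edge from $F$ to a lobe. Since $F_t$ is the hull of the frontiers, these meet both sides of $K$. By Lemma 7, $K$ must therefore be dual to an edge inside a lobe of $U_t$.

This edge lies in a halfspace $\mathfrak j\subset U_t$, whose hyperplane crosses $K$. As $(\mathfrak j,K)$ is not a hair, $\mathfrak j$ contains infinitely many edges dual to $K$. The maximal cubes containing them give the required states.

Now call a vertex of $S/\Gamma$ *heavy* if its group is nontrivial. By (β) and (γ), every leaf is heavy. Let $\mathcal B$ be the set of vertices that are heavy or have degree at least three. All other vertices have degree two.

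Suppose the pieces of $\mathfrak h$ in $\mathcal T$ form $a\ge2$ orbits under $\Gamma\cap G_H$. They give $a$ distinct edges of $S/\Gamma$ whose unchosen end is the image of $o(\mathfrak h)$. This image lies in $\mathcal B$. Otherwise $o(\mathfrak h)$ would have trivial stabiliser and exactly two edges, both pieces of $\mathfrak h$, and all the states in (β) would lie over it.

Let $b$ be the first Betti number of $S/\Gamma$, and let $h$ be the number of heavy vertices. We have $\sum_{\mathcal B}(\deg-2)=2b-2$. Also $\deg\le3(\deg-2)$ when $\deg\ge3$, and $\deg\le3(\deg-2)+6$ always. Summing over $\Gamma$-orbits of $\mathfrak h$,
$$
\sum_{a\ge2}a\le\sum_{\mathcal B}\deg\le6(b+h).
$$

Let $e$ be the number of edges of $S/\Gamma$ with nontrivial group. Collapsing such an edge lowers $b+h$ by one, and collapsing all of them gives a free splitting of $\Gamma$. So $b+h\le\operatorname{rk}\Gamma+e$.

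The stabilisers of the pieces of $\mathfrak h$ are vertex stabilisers for the action of $\Gamma\cap G_H$ on $T$. Hence $e\le\sum\operatorname{rk}(\Gamma\cap G_H)$, summed over $\Gamma$-orbits of $\mathfrak h\in\mathcal O$ with $H$ crossing $K$.

Finally, sum over the $G$-orbits of $K$. Orbits of crossing pairs $(\mathfrak h,K)$ correspond to $L$-orbits of hyperplanes crossing a fixed $H$. By (E), each nontrivial group $G_H\cap G_K$ is counted once. We obtain $\sum_{a_K\ge2}a_K\le6w$, and hence $m\le2(w+6w)$. Since $|I/L|\le\operatorname{rk}L\le w$, (3) gives (5). ∎

## 7. When no move is available

**Proposition 9.** *Suppose $X$ is clean, is not a point, and admits no move. Then no finite convex set separates $\widetilde X$ or any halfspace.*

*Proof.* All frontiers are infinite, and hence so are all hyperplanes. Let $Y\subset\mathfrak h$ be finite, convex and nonempty.

First suppose $Y\subset F$. The tree $T$ is a point, so Lemma 7 with $C=F$ puts all lobes in one component of $\mathfrak h\setminus Y$. Any other component $A$ lies in $F$. It is finite, since every vertex of $F$ is within bounded distance of a lobe.

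If such an $A$ exists, take a halfspace $\mathfrak k$ that meets $A$ and misses $Y$. Its hyperplane $K$ crosses $H$, and the connected set $\mathfrak k\cap\mathfrak h$ lies in $A$. Then $(\mathfrak h,K)$ is a hair, a contradiction. So $\mathfrak h\setminus Y$ is connected.

In general, induct on $|Y|$. If $Y\not\subset F$, choose a halfspace $\mathfrak k\subsetneq\mathfrak h$ that is minimal among those meeting $Y$. Then $Y\cap\mathfrak k$ lies in the face of $\mathfrak k$, so $\mathfrak k\setminus Y$ is connected.

If $Y\subset\mathfrak k$, then $\mathfrak h\setminus Y$ is the union of the connected sets $\mathfrak k\setminus Y$ and $\mathfrak h\cap\mathfrak k^*$. They are joined by an edge, because the hyperplane of $\mathfrak k$ is infinite.

Otherwise $\mathfrak h\setminus(Y\cap\mathfrak k^*)$ is connected by induction. By convexity of $Y$, a path in this set can enter or leave $Y\cap\mathfrak k$ only through $\mathfrak k\setminus Y$. Such a path can be rerouted to avoid $Y$.

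Finally, for any finite convex $Y$, the sets $\mathfrak h\setminus Y$ and $\mathfrak h^*\setminus Y$ are connected and are joined by an edge. ∎

## 8. Computing the pieces

In this section $Y$ is a connected admissible complex of bounded dimension, and $L=\pi_1Y$. We assume that either $Y$ is a graph, or Theorem 1 is known in some dimension $e\ge\max(2,\dim Y)$. For admissible input we use that theorem without subdivision, which is the form proved in Section 9.

Let $\mathcal P$ be a finite family of homotopically nontrivial loops. Let $T$ be a Grushko tree relative to $\mathcal P$, with decomposition $L=L_1*\dots*L_k*\mathbb F_r$. Maps from graphs to $Y$ will send edges to edges or vertices.

**Lemma 10.** *In polynomial time we can compute $k$ and $r$, and decide whether a given element is elliptic in $T$.*

*In the second case above, we can also compute connected graphs $D_i\to Y$ whose fundamental groups have images conjugate to the $L_i$, with the following property. Let $D_t$ be the component of their pullback to $\widetilde Y$ with stabiliser $L_t$. Then the image of $D_t$ meets every bi-infinite lift of a loop in $\mathcal P$ whose translation element fixes $t$.*

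*Proof.* Remove backtracking from each $\gamma\in\mathcal P$, cyclically. Squaring if necessary, assume its length $p$ is at least two.

Take the right-angled Artin group on a path with $3p$ vertices, and choose generators $x_1,\dots,x_p$ at mutual distance at least three. Send these generators to $1\in\mathbb Z/p$ and the others to $0$. Let $R$ be the corresponding cover of the Salvetti complex.

Then $R$ is a square complex of size $O(p^2)$ with one-ended fundamental group. The word $x_1\cdots x_p$ lifts to an embedded circle, and the homomorphism induces a cellular retraction of $R$ onto this circle.

Attach $R$ to $Y$ by mapping the circle along $\gamma$. Do this for every loop, and call the result $Y^\#$. Links in $R$ are triangle-free, and consecutive edges of the circle are at distance at least three in them. So the links of $Y^\#$ are flag. The edges of the circle are dual to distinct hyperplanes of $R$, so no hyperplanes of $Y$ are merged, and $Y^\#$ is admissible. It retracts onto $Y$.

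Let $L_i^\#$ be $L_i$ amalgamated with the groups $\pi_1R$ of the loops conjugate into it. Then
$$\pi_1Y^\#=L_1^\#*\dots*L_k^\#*\mathbb F_r.$$
In any free splitting of $L_i^\#$, the groups $\pi_1R$ are elliptic. Hence the loops are elliptic, and so $L_i$ is elliptic. Each $\pi_1R$ shares a nontrivial element with $L_i$, so it fixes the same vertex. The displayed decomposition is therefore the Grushko decomposition, and Theorem 1 computes it.

If $Y$ is a graph, use $\mathbb Z^2$ in place of $\pi_1R$. The resulting group $\langle L,s_\gamma\mid[s_\gamma,\gamma]\rangle$ is a graph of free groups with cyclic edge groups. Its Grushko decomposition is computable in polynomial time by [K].

Put $\nu(\mathcal P)=2r+k$. The decomposition relative to $\mathcal P$ is obtained from the one relative to $\mathcal P\cup\{g\}$ by splitting factors further, and each such splitting increases $\nu$. So an element $g\ne1$ is elliptic exactly when $\nu(\mathcal P\cup\{g\})=\nu(\mathcal P)$.

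For the $D_i$, take the 1-skeleta of the complexes returned for $Y^\#$, mapped to $Y$ by the retraction. The retraction takes $L_i^\#$ onto $L_i$.

Consider a lift of $\gamma$ whose translation element fixes $t$, and the copy of $\widetilde R$ attached along it. Its group $\Lambda\cong\pi_1R$ lies in the factor $L_t^\#$ containing $L_t$. The lifted output complex with stabiliser $L_t^\#$ has connected, $\Lambda$-invariant image. This image meets the copy of $\widetilde R$, because each complementary component of that copy has cyclic or trivial stabiliser in $\Lambda$. Applying the retraction proves the last assertion. ∎

**Lemma 11.** *Let $D\to Y$ be a map from a finite graph. Suppose each component of its pullback to $\widetilde Y$ has nontrivial stabiliser fixing a vertex of $T$. Suppose that, for each such vertex $t$, the images of the components belonging to $t$ have connected union. Let $C_t$ be the convex hull of this union.*

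*Then $\widehat Z=(\bigsqcup C_t)/L$ is finite, and $D\to\widehat Z\to Y$ is computable in polynomial time.*

*Proof.* A hyperplane crossing the hull of a connected subgraph is dual to an edge of that subgraph. So, for the relation "$K$ crosses $C_t$", the sum $\sum a_K$ is at most the number of edges of $D$. Lemma 4 bounds the number of orbits of cliques in the $C_t$ polynomially. Hence $\widehat Z$ has polynomial size.

Contract the edges of $D$ that map to vertices. For each vertex $z$, find a nontrivial element $g_z$ represented by a loop of $D$ at $z$, by testing the generators given by a spanning tree.

Two vertices $z,z'$ over the same vertex of $Y$ have the same image in $\widehat Z$ exactly when $g_z$ and $g_{z'}$ fix the same vertex of $T$. This happens exactly when $g_zg_{z'}$ is elliptic, which Lemma 10 decides. Identify all such pairs. Also identify edges with the same initial vertex and the same image. Now $D$ embeds in $\widehat Z$.

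If two edges at a vertex map to a corner of a square whose boundary is incomplete in $D$, add the other two sides and repeat the identifications. The graph grows inside $\widehat Z$, so this stops after polynomially many rounds.

At that point the preimage of $D$ in each $C_t$ is connected and closed under completing squares. It is therefore convex, and so it is the whole 1-skeleton of $C_t$. Fill in the cubes. ∎

**Proposition 12.** *Assume $d=2$, or that Theorem 1 holds in dimension $d-1$. Then in polynomial time we can decide whether Move C is available and compute its data $N\to Z\to H/G_H$. In particular $Z$ is finite.*

*Proof.* Treat each orbit of halfspaces in turn, with $Y=H/G_H$. For each component of $N$, put into $\mathcal P$ a generating set of its image group and all pairwise products, discarding trivial elements. By Serre's lemma [Se, I.6.5], these are all elliptic exactly when the lobe stabilisers are. So Lemma 10 decides whether $T$ is trivial.

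If $d>2$, put $D=N\sqcup\bigsqcup D_i$. The connectedness hypothesis of Lemma 11 holds by Lemma 10.

If $d=2$, put $D=N$. Here $F$ is a tree, so the finitely generated group $L_t$ acts cocompactly on $F_t$. By Lemma 7, every edge of $F_t$ lies in the frontier of a lobe of $U_t$. So the hypothesis holds again.

Compute $\widehat Z$ and discard the components missed by $N$. Since $F_t\subset C_t$, the complex $Z$ is finite.

To obtain $Z$, note that a halfspace of $C_t$ missing $F_t$ lies within bounded distance of its complement, by cocompactness. It therefore contains a halfspace with no lobe. Repeatedly remove orbits of halfspaces that have no lobe and miss the image of $\widetilde N$. This ends at $Z$. ∎

## 9. Proofs of the main results

*Proof of Theorem 1.* We induct on $d\ge2$, proving the statement for admissible $X$ with a homotopy equivalence $W\to X$. The theorem follows by subdividing once. Put $n=|X|$ and $w_0=w(X)=O_d(n)$.

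Maintain a finite collection of connected complexes, starting with $X$. Clean each member. Whenever a member admits a move, apply the first available one and clean the resulting components.

All operations are tame. So the total value of $w$ never exceeds $w_0$, and every move decreases the total value of $c$. There are therefore at most $2w_0$ moves.

By Lemma 3, (4) and (5), a move followed by cleaning produces components whose value of $s$ exceeds that of their parent by $O_d(w_0^d)$. By (1), every member of the collection has $O_d(n^{d+1})$ cubes.

Each move takes polynomial time. This is clear for Move A. For Move C it follows from Propositions 5 and 12.

For Move B, a frontier is finite exactly when the corresponding component of $N$ has trivial image group. It then has at most $|N|$ vertices. Its hull is crossed by fewer than $|N|$ hyperplanes, so it has $O_d(|N|^d)$ cubes. The hull can be built by completing squares and solving the word problem. Proposition 5 and Lemma 3 do the rest.

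To build $W$, maintain a graph joining the members of the collection, together with a homotopy equivalence from the total space to $X$. When a vertex is split, join its copies by a tree mapped to a point. When Lemma 3(b) deletes an edge lying in no square, keep that edge in the graph.

When a member $M$ is replaced using a homotopy equivalence $M'\to M$, reattach the adjacent graph edges to a vertex of $M'$. Extend their image paths by the images of paths in $M$ of length at most $|M|$. These changes preserve the homotopy equivalence, and all lengths remain polynomial.

At the end, the members that are points become vertices of the graph. The others are the $X_i$, and they satisfy (2) by Proposition 9. Every finite set has a finite convex hull, so each $\widetilde X_i$ and each of its halfspaces is one-ended. Thus the groups $\pi_1X_i$ are nontrivial, noncyclic and freely indecomposable, and $W$ displays the Grushko decomposition. ∎

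*Proof of Corollary 2.* Let $Y$ be the subdivision of $X$. Let $\mathcal P$ consist of the nontrivial generators of the given subgroups and their nontrivial pairwise products within each subgroup. Apply Lemma 10, and then Lemma 11 with $D=\bigsqcup D_i$. The components of $\widehat Z\to Y$ are local isometries representing the relative Grushko factors. ∎
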